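# Normalized solutions of a weighted nonlinear Dirac equation by minimizing over the potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Chang proved that a nonlinear Dirac equation with weight $|x|^{-b}$ and competing powers has normalized solutions of every small mass. We give a short proof. We minimize the lowest gap eigenvalue of a linear Dirac operator, plus a convex cost, over a weak-$*$ compact set of potentials. The optimality condition is the nonlinear equation. The proof extends the range of the lower power from $q<3-b$ to $q<(10-2b)/3$. We also recover their small mass asymptotics, with convergence in $H^1$ instead of $H^{1/2}$.

## 1. Introduction

Let $m>0$, $0<b<1$ and $2<q<p<\infty$. Let
$$
H_0=-i\alpha\cdot\nabla+m\beta=\begin{pmatrix} m&-i\boldsymbol\sigma\cdot\nabla\\ -i\boldsymbol\sigma\cdot\nabla&-m\end{pmatrix}
$$
be the free Dirac operator on $L^2(\mathbb R^3;\mathbb C^4)$, with domain $H^1$. We write $\|\cdot\|$ for the $L^2$ norm and put
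$$
W(x)=|x|^{-b},\qquad f(s)=s^{q-2}-s^{p-2},\qquad F(s)=\frac{s^q}{q}-\frac{s^p}{p}.
$$
Given $a>0$, we seek $u$ and $\mu\in\mathbb R$ such that
$$
H_0u=\mu u+Wf(|u|)u,\qquad \|u\|^2=a. \tag{1}
$$
The energy is $I(u)=\frac12\langle H_0u,u\rangle-\int WF(|u|)$.

**Theorem 1.** *Let $m>0$, $0<b<1$, $2<q<(10-2b)/3$ and $q<p<\infty$. There is $a^*=a^*(m,b,q,p)>0$ such that, for every $a\in(0,a^*)$, problem (1) has a solution $(u_a,\mu_a)\in(H^1\cap L^\infty)\times(0,m)$ with*
$$
\|u_a\|_{H^1}+\|u_a\|_\infty\le C_m\sqrt a,\qquad 0<I(u_a)<\frac{ma}{2}.
$$
*The constant $C_m$ depends only on $m$.*

### Previous results

For $2<q<3-b$, with a constant depending on all the parameters, this is the main theorem of Wang and Chang [12, Theorem 1.1]. Note that $3-b<(10-2b)/3$. They had earlier treated a single power [11]. Related normalized Dirac problems are solved in [2, 4, 5] by first maximizing over the negative spectral subspace, a method going back to Buffoni and Jeanjean [3].

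To my knowledge, the proof in [12] is the only previous proof of their theorem. It takes four sections and seventeen lemmas and propositions. It uses a convex truncation of $F$, weighted $H^{1/2}$ embeddings, a spectral reduction through the implicit function theorem, and Foldy–Wouthuysen estimates. It then applies Ekeland's principle, a Palais–Smale analysis, and an $L^r$ bootstrap based on Mikhlin's theorem.

### What is new

The proof of Theorem 1 is contained in Section 2 and uses none of these tools. The unknown is the coefficient $w=f(|u|)$. In effect we minimize the nonnegative quantity
$$
\frac{\sqrt a}{2}\,\|(H_0-Ww)z\|+\int W\Psi(w)\qquad\text{over }\ \|z\|^2=a,\quad 0\le w\le\eta,
$$
where $\eta$ is a small constant and $\Psi$ is a convex function dual to $F$. The equation for the spinor is linear. For compactness it is therefore enough that a weak limit be nonzero, and the $L^\infty$ bound follows from a geometric series.

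Sections 3 and 4 are not needed for Theorem 1. They prove the companion result [12, Theorem 1.2]. Section 3 gives the small mass asymptotics of all ground states, in the larger range of $q$ and in $H^1$. It also shows that the range of $q$ in Theorem 1 is optimal. Section 4 shows that the solutions selected in [12] are ground states. No result of [11] or [12] is used.

### Credit and tools

The link between optimal potentials and nonlinear equations goes back to Keller [8]. For Dirac operators it appears in work of Ammann [1], of Dolbeault, Gontier, Pizzichillo and Van Den Bosch [6], and of Gontier and Van Den Bosch [7]. Those works fix a volume or a Lebesgue norm of the potential. Here a penalty and a pointwise bound replace that constraint, which lets us prescribe the mass and allow any $p$. Squaring the Dirac operator to obtain a minimum principle is an old device in quantum chemistry [10]. The scale $\varepsilon$ and the limit problem below are those of [12].

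We use the Sobolev and Gagliardo–Nirenberg inequalities, Rellich's theorem, Hardy's inequality $\|z/|x|\|\le2\|\nabla z\|$, and two textbook facts about a real potential $V$ [9, Theorem X.12 and §XIII.4]:

* (Kato–Rellich) If $\|Vz\|\le\frac12\|H_0z\|$ on $H^1$, then $H_0-V$ is self-adjoint on $H^1$.
* (Weyl) If also $V:H^1\to L^2$ is compact, then the spectrum of $H_0-V$ in $(-m,m)$ consists of eigenvalues.

## 2. Proof of Theorem 1

### Linear facts

Put $U(x)=\big(m^2+\frac1{4|x|^2}\big)^{1/2}$. Since $H_0^2=-\Delta+m^2$, Hardy's inequality gives
$$
\|H_0z\|^2=\|\nabla z\|^2+m^2\|z\|^2\ge\|Uz\|^2,\qquad z\in H^1. \tag{2}
$$
Because $0<b<1$, the ratio $W/U$ is bounded and tends to zero at the origin and at infinity. By (2) and Rellich's theorem on annuli, **multiplication by $W$ is compact from $H^1$ to $L^2$.**

The operator $H_0^{-1}$ is convolution with the matrix $H_0\frac{e^{-m|x|}}{4\pi|x|}$, whose norm is at most
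$$
g(x)=\frac{(1+2m|x|)\,e^{-m|x|}}{4\pi|x|^2}.
$$
We have $g\in L^r$ for $1\le r<3/2$, and $W\in L^s+L^\infty$ for $3<s<3/b$. Hence $g*W\in L^\infty$ by Hölder's inequality.

**Lemma 2.** *Let $V\ge0$ satisfy*
$$
\|Vz\|\le\tfrac12\|H_0z\|\quad(z\in H^1),\qquad \|g*V\|_\infty\le\tfrac12. \tag{3}
$$
*If $u\in H^1$, $|\mu|\le m$ and $(H_0-V)u=\mu u$, then $\|u\|_{H^1}+\|u\|_\infty\le C_m\|u\|$.*

*Proof.* The equation gives $\|H_0u\|\le m\|u\|+\frac12\|H_0u\|$, which is the $H^1$ bound. Write $u=u_0+Tu$, with $u_0=\mu H_0^{-1}u$ and $T=H_0^{-1}V$. By (3),
$$
\|H_0Tz\|\le\tfrac12\|H_0z\|,\qquad \|Tz\|_\infty\le\tfrac12\|z\|_\infty .
$$
The first inequality gives $u=\sum_{k\ge0}T^ku_0$ in $H^1$. The second gives $\|u\|_\infty\le2\|u_0\|_\infty$. Finally, $\|u_0\|_\infty\le C\|u_0\|_{H^2}\le C'\|u\|_{H^1}$, with $C'$ depending only on $m$. ∎

Fix $s_0>0$ so small that $f$ is strictly increasing on $[0,s_0]$ and that $\eta:=f(s_0)$ satisfies $\eta W\le U/2$ and $\eta\|g*W\|_\infty\le\frac12$. Define
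$$
K=\{w\in L^\infty(\mathbb R^3):0\le w\le\eta\},\qquad H_w=H_0-Ww,\qquad \lambda(w)=\inf_{0\ne z\in H^1}\frac{\|H_wz\|}{\|z\|}.
$$
For $w\in K$ the potential $V=Ww$ satisfies (3). Hence $H_w$ is self-adjoint and $\lambda(w)\ge m/2$.

**Lemma 3.** *If $w\in K$ and $\lambda(w)<m$, then $\lambda(w)$ is an eigenvalue of $H_w$.*

*Proof.* The number $\lambda=\lambda(w)$ is the distance from $0$ to the spectrum of $H_w$. By Weyl's theorem, $\lambda$ or $-\lambda$ is an eigenvalue. Suppose $H_wu=-\lambda u$ with $u\neq0$. Then $H_0u=(Ww-\lambda)u$, and $|Ww-\lambda|\le\max(Ww,\lambda)<U$ almost everywhere. This contradicts (2). ∎

### The functional

For $0\le t\le\eta$ put $\Psi(t)=\frac12\int_0^t\big(f^{-1}(\tau)\big)^2\,d\tau$, where $f^{-1}:[0,\eta]\to[0,s_0]$. Then $\Psi\ge0$, and $\Psi'$ is continuous and strictly increasing. For $0\le s\le s_0$,
$$
\Psi'(f(s))=\tfrac12s^2,\qquad \Psi(f(s))=\tfrac12s^2f(s)-F(s). \tag{4}
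$$
In the second identity, both sides vanish at $0$ and have derivative $\frac12s^2f'(s)$. Define
$$
\Phi_a(w)=\frac a2\lambda(w)+\int W\Psi(w)\in\Big[\frac{ma}4,\infty\Big],\qquad c_a=\inf_K\Phi_a .
$$

### Step 1: $c_a<ma/2$ for small $a$

Put $\gamma=\frac32(q-2)+b$. The upper bound on $q$ says exactly that $\gamma<2$. Define $\varepsilon=\varepsilon_a$ by $a^{(q-2)/2}\varepsilon^\gamma=\varepsilon^2$, so that $\varepsilon\to0$ as $a\to0$. Set
$$
A(\phi)=\int W|\phi|^q,\qquad \mathscr E(\phi)=\frac1{4m}\|\nabla\phi\|^2-\frac1qA(\phi).
$$
Fix $\phi\in C_c^\infty(\mathbb R^3;\mathbb C^2)$ with $\|\phi\|=1$, and let
$$
z(x)=\sqrt a\,\varepsilon^{3/2}\binom{\phi(\varepsilon x)}{0},\qquad w=f(|z|).
$$
Then $\|z\|^2=a$ and $\|z\|_\infty\to0$, so $w\in K$ for small $a$. The lower component of $z$ vanishes, and therefore
$$
a\lambda(w)^2\le\|H_wz\|^2=\|(m-Ww)z\|^2+\|\nabla z\|^2 .
$$
Expand the square, and use $\lambda\le\frac m2+\frac{\lambda^2}{2m}$ and (4). The terms $\pm\frac12\int Ww|z|^2$ cancel, leaving
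$$
\Phi_a(w)\le\frac{ma}2+\frac{\|\nabla z\|^2}{4m}-\int WF(|z|)+\frac{\|Wwz\|^2}{4m}.
$$
By scaling,
$$
\|\nabla z\|^2=a\varepsilon^2\|\nabla\phi\|^2,\qquad A(z)=a\varepsilon^2A(\phi),\qquad \|Wwz\|^2\le a\varepsilon^4\big\|W|\phi|^{q-1}\big\|^2 .
$$
Also $\int WF(|z|)=(\frac1q+o(1))A(z)$, because $\|z\|_\infty\to0$. Thus
$$
c_a\le\frac{ma}2+a\varepsilon^2\big(\mathscr E(\phi)+o(1)\big)\qquad(a\to0). \tag{5}
$$
Replacing $\phi$ by $t^{3/2}\phi(t\,\cdot)$ multiplies the two terms of $\mathscr E$ by $t^2$ and $t^\gamma$. Since $\gamma<2$, we can choose $\phi$ with $\mathscr E(\phi)<0$. Hence there is $a^*>0$ such that
$$
c_a<\frac{ma}2\quad\text{and}\quad C_m\sqrt a\le s_0\qquad\text{for all }a\in(0,a^*).
$$
Fix such an $a$.

### Step 2: the infimum is attained

Let $(w_n)$ be a minimizing sequence. By Step 1, after passing to a subsequence, $\lambda_n:=\lambda(w_n)<m$ and $\lambda_n\to\lambda_*<m$. Lemma 3 gives $u_n$ with $H_{w_n}u_n=\lambda_nu_n$ and $\|u_n\|=1$. By Lemma 2, $(u_n)$ is bounded in $H^1$. Along a further subsequence,
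$$
w_n\overset{*}{\rightharpoonup}w\in K\ \text{ in }L^\infty,\qquad u_n\rightharpoonup u_*\ \text{ in }H^1,\qquad Wu_n\to Wu_*\ \text{ in }L^2 .
$$
Hence $w_nWu_n\rightharpoonup wWu_*$ in $L^2$, and $H_wu_*=\lambda_*u_*$. Moreover,
$$
m-\lambda_n\le\|(H_0-\lambda_n)u_n\|\le\eta\|Wu_n\| ,
$$
so $u_*\ne0$. It follows that $\lambda(w)\le\lambda_*$.

By convexity, $\Psi(w_n)\ge\Psi(w)+\Psi'(w)(w_n-w)$. Integrate against $W\mathbf 1_{B_R}\in L^1$, and let $n\to\infty$ and then $R\to\infty$. This gives $\int W\Psi(w)\le\liminf\int W\Psi(w_n)$. Therefore $\Phi_a(w)=c_a$.

### Step 3: the minimizer gives a solution

Put $\mu=\lambda(w)\in[m/2,m)$. By Lemma 3 there is $u\in H^1$ with $H_wu=\mu u$ and $\|u\|^2=a$. By Lemma 2,
$$
\|u\|_{H^1}+\|u\|_\infty\le C_m\sqrt a\le s_0 .
$$
In particular $\widehat w:=f(|u|)\in K$. We claim that $w=\widehat w$.

Let $h=(\widehat w-w)\mathbf 1_{B_R}$. For $0\le t\le1$ we have $w+th\in K$, and
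$$
a\lambda(w+th)\le\sqrt a\,\|\mu u-tWhu\|=a\mu-t\int Wh|u|^2+O(t^2).
$$
By (4), $\frac12|u|^2=\Psi'(\widehat w)$. Since $Wh\in L^1$, minimality gives, as $t\downarrow0$,
$$
0\le\Phi_a(w+th)-\Phi_a(w)\le-t\int_{B_R}W\,(\widehat w-w)\big(\Psi'(\widehat w)-\Psi'(w)\big)+o(t).
$$
The integrand is positive wherever $w\ne\widehat w$, because $\Psi'$ is strictly increasing. So $w=\widehat w$ almost everywhere on every ball, and $(u,\mu)$ solves (1). Finally, by (1) and (4),
$$
I(u)=\frac{a\mu}2+\int W\Psi(f(|u|)). \tag{6}
$$
Thus $I(u)=c_a\in[ma/4,\,ma/2)$. **This proves Theorem 1.** ∎

## 3. Small mass asymptotics

We keep the hypotheses of Theorem 1. Let $(u,\mu)\in H^1\times(0,m)$ be any solution of (1) with $\|u\|_\infty\le s_0$. It satisfies (6), and $\lambda(f(|u|))\le\mu$. Hence $I(u)\ge c_a$. We call it a **ground state** if $I(u)=c_a$. Section 2 shows that ground states exist for $a<a^*$.

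Let $e$ be the infimum of $\mathscr E$ over $\{Q\in H^1(\mathbb R^3;\mathbb C^2):\|Q\|=1\}$. Let $\mathcal G$ be the set of minimizers, and put $\Lambda=-\frac{2(q-\gamma)}{2-\gamma}\,e$. The infimum over $\mathbb C^4$-valued functions is also $e$, since $|\nabla|Q||\le|\nabla Q|$. The next lemma is standard (compare [12, §6.1]), and we include its proof.

**Lemma 4.** *We have $-\infty<e<0$ and $\Lambda>0$. Every minimizing sequence, with values in $\mathbb C^2$ or $\mathbb C^4$, has a subsequence converging in $H^1$ to a minimizer. In particular, $\mathcal G$ is nonempty and compact in $H^1$. Every $Q\in\mathcal G$ is a weak solution of*
$$
-\frac1{2m}\Delta Q+\Lambda Q=W|Q|^{q-2}Q .
$$

*Proof.* Let $r=\frac{2(q-b)}{2-b}\in(2,6)$. The Hölder, Hardy and Gagliardo–Nirenberg inequalities give
$$
A(z)\le\|z/|x|\|^b\,\|z\|_r^{q-b}\le C\|\nabla z\|^\gamma\|z\|^{q-\gamma}. \tag{7}
$$
So $e>-\infty$, and minimizing sequences are bounded in $H^1$. Step 1 showed that $e<0$.

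Let $Q_n\rightharpoonup Q$ in $H^1$ be a minimizing sequence. Since $2<2q-2<6$,
$$
A(Q_n-Q)\le\|W(Q_n-Q)\|\,\|Q_n-Q\|_{2q-2}^{q-1}\to0 .
$$
Hence $A(Q_n)\to A(Q)$ and $\mathscr E(Q)\le e<0$. So $\theta=\|Q\|$ lies in $(0,1]$, and
$$
e\le\mathscr E(Q/\theta)\le\theta^{-2}\mathscr E(Q)\le\theta^{-2}e .
$$
This forces $\theta=1$ and $\mathscr E(Q)=e$. Then $\|\nabla Q_n\|\to\|\nabla Q\|$, so the convergence is strong.

A minimizer solves the stated equation with the Lagrange multiplier $A(Q)-\frac1{2m}\|\nabla Q\|^2$. Differentiating $\mathscr E(t^{3/2}Q(t\,\cdot))$ at $t=1$ gives $\frac1{2m}\|\nabla Q\|^2=\frac\gamma qA(Q)$. Thus $e=-\frac{2-\gamma}{2q}A(Q)$, and the multiplier equals $\frac{q-\gamma}qA(Q)=\Lambda$. ∎

**Theorem 5.** *Let $(u_a,\mu_a)$ be any family of ground states. Put $\widetilde u_a=a^{-1/2}\varepsilon_a^{-3/2}u_a(\cdot/\varepsilon_a)$, with upper and lower components $\widetilde\varphi_a$ and $\widetilde\chi_a$. As $a\to0$:*

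1. *$I(u_a)=\frac{ma}2+a\varepsilon_a^2(e+o(1))$ and $(m-\mu_a)/\varepsilon_a^2\to\Lambda$.*
2. *Every sequence $a_n\to0$ has a subsequence along which, for some $Q\in\mathcal G$,*
$$
\widetilde u_{a_n}\to\binom Q0\ \text{ in }H^1,\qquad \varepsilon_{a_n}^{-1}\widetilde\chi_{a_n}\to-\frac{i}{2m}\boldsymbol\sigma\cdot\nabla Q\ \text{ in }L^2 .
$$
*In particular, $\operatorname{dist}_{H^1}(\widetilde u_a,\mathcal G\times\{0\})\to0$.*
3. *$\|u_a\|_{H^1}+\|u_a\|_\infty\to0$, and $u_a/\sqrt a\rightharpoonup0$ in $H^1$.*

*Proof.* We drop the index $a$. Lemma 2 gives $\|u\|_{H^1}+\|u\|_\infty\to0$. Put $V=Wf(|u|)$ and $\kappa=\|f(|u|)\|_\infty\to0$. Taking squared norms in $H_0u=(\mu+V)u$ gives
$$
\|\nabla u\|^2+(m^2-\mu^2)a=2\mu\int V|u|^2+\|Vu\|^2 .
$$
We have $V^2\le\kappa^2|x|^{-2}$ for $|x|\le1$, and $V^2\le\kappa V$ for $|x|\ge1$. So $\|Vu\|^2\le4\kappa^2\|\nabla u\|^2+\kappa\int V|u|^2$. Also $\int V|u|^2=(1+o(1))A(u)$. Hence
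$$
(1+o(1))\|\nabla u\|^2+(m^2-\mu^2)a=(2\mu+o(1))A(u). \tag{8}
$$
Put $L=(m-\mu)/\varepsilon^2>0$ and divide by $a\varepsilon^2$:
$$
(1+o(1))\|\nabla\widetilde u\|^2+(m+\mu)L=(2\mu+o(1))A(\widetilde u).
$$
Since $\|\widetilde u\|=1$ and $\gamma<2$, (7) shows that $\|\nabla\widetilde u\|$, $A(\widetilde u)$ and $L$ are bounded. So $\mu\to m$, and
$$
L=A(\widetilde u)-\frac1{2m}\|\nabla\widetilde u\|^2+o(1). \tag{9}
$$
By (6), (4) and (9),
$$
\frac{c_a-ma/2}{a\varepsilon^2}=-\frac L2+\Big(\frac12-\frac1q\Big)A(\widetilde u)+o(1)=\mathscr E(\widetilde u)+o(1).
$$
By (5) and density, the left side has upper limit at most $e$. As $\mathscr E(\widetilde u)\ge e$, both sides tend to $e$. This proves the energy expansion.

By Lemma 4, every sequence $a_n\to0$ has a subsequence along which $\widetilde u$ converges in $H^1$ to a minimizer $\binom Q{Q'}$. The lower row of (1) reads
$$
\varepsilon^{-1}\widetilde\chi=\frac{-i\boldsymbol\sigma\cdot\nabla\widetilde\varphi}{m+\mu+V(\cdot/\varepsilon)},\qquad\text{where }\ 0\le V(x/\varepsilon)\le\eta\,\varepsilon^bW(x).
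$$
The numerator converges in $L^2$. The denominator is at least $m$ and tends to $2m$ almost everywhere. By dominated convergence, $\varepsilon^{-1}\widetilde\chi\to-\frac i{2m}\boldsymbol\sigma\cdot\nabla Q$ in $L^2$. In particular $Q'=0$ and $Q\in\mathcal G$, which proves 2.

Along the same subsequence, (9) gives $L\to\Lambda$. The sequence $a_n$ was arbitrary, so 1 follows.

Finally, $u/\sqrt a$ is bounded in $H^1$ and its gradient has norm $O(\varepsilon)$. Every weak limit is a constant in $L^2$, hence zero. This proves 3. ∎

**Remark (the range of $q$ is optimal).** The conclusion of Theorem 1 fails for $q\ge q_*:=(10-2b)/3$. Indeed, (8) uses only $0<\mu<m$ and $\|u\|_\infty\to0$. Inequality (7) also holds at $q_*$, where $\gamma=2$. For small $a$ we would get
$$
A(u)\le\int W|u|^{q_*}\le Ca^{(q_*-2)/2}\|\nabla u\|^2,
$$
which contradicts (8).

## 4. The reduced minimizers of Wang and Chang are ground states

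Theorem 1.2 of [12] asserts the conclusions of Lemma 4 about $e$, $\Lambda$ and $\mathcal G$. It also asserts those of Theorem 5, with profile convergence in $H^{1/2}$, for every family of *reduced minimizers*. We recall their definition and show that Theorem 5 covers them. In this section $q<3-b$, as in [12].

Fix $\delta\in(0,1)$ with $\delta^{p-q}<\frac{q-2}{p-2}$. Let $f_\delta=f$ on $[0,\delta]$, and
$$
f_\delta(s)=\Big(1-\frac{p-2}{q-2}\delta^{p-q}\Big)s^{q-2}+\frac{p-q}{q-2}\delta^{p-2}\qquad(s\ge\delta).
$$
This function is continuous and increasing, and $0\le f_\delta(s)\le Cs^{q-2}$. Put $F_\delta(s)=\int_0^stf_\delta(t)\,dt$. Let $E=H^{1/2}=E^+\oplus E^-$ be the spectral splitting for $H_0$, with norm $\|y\|_E=\||H_0|^{1/2}y\|$. Define
$$
\begin{aligned}
I_\delta(y)&=\tfrac12\|y^+\|_E^2-\tfrac12\|y^-\|_E^2-\int WF_\delta(|y|),\\
O_a&=\{v\in E^+:\ \|v\|^2=a,\ \|v\|_E^2<2(m+1)a\},\\
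M(v)&=\{y=tv+\zeta:\ t>0,\ \zeta\in E^-,\ \|\zeta\|_E\le\tfrac12\sqrt{ma},\ \|y\|^2=a\},
\end{aligned}
$$
and $J(v)=\sup_{M(v)}I_\delta$. A **reduced minimizer** is a function $u\in M(v)$, for some $v\in O_a$, such that $I_\delta(u)=J(v)=\inf_{O_a}J$. Its frequency is $\mu=I_\delta'(u)[u^+]/\|u^+\|^2$. The pairs in [12, Theorem 1.2] are of this form by definition.

**Proposition 6.** *For small $a$, every reduced minimizer $(u,\mu)$ is a ground state.*

*Proof.* We begin with two observations.

First, let $y\in E\subset L^3$ and split $W$ at $|x|=1$. Since $b+(q-2)<1$, Hölder's inequality gives $W|y|^{q-2}=V_1+V_2$ with $V_j\ge0$ and $\|V_j\|_{r_j}\le C\|y\|_E^{q-2}$, for some $r_j\in(3,\infty)$. The Hölder and Sobolev inequalities give
$$
\int V_j|z|^2\le C\|V_j\|_{r_j}\|z\|_E^2,\qquad \|V_jz\|\le C\|V_j\|_{r_j}\|H_0z\|,\qquad \|g*V_j\|_\infty\le C\|V_j\|_{r_j}.
$$
In particular $A(y)\le C\|y\|_E^q$, so $I_\delta\in C^1(E)$. Moreover, $Wf_\delta(|y|)$ satisfies (3) when $\|y\|_E$ is small.

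Second, for any $u\in E$ and $\mu\ge0$, consider the bounded symmetric real bilinear form on $E$
$$
B(y,z)=\operatorname{Re}\big\langle(H_0-Wf_\delta(|u|)-\mu)y,z\big\rangle .
$$
Since $f_\delta$ increases, $F_\delta(s)-F_\delta(r)\ge\frac12f_\delta(r)(s^2-r^2)$ for all $r,s\ge0$. Therefore, for $\|y\|=\|u\|$ and $\zeta\in E^-$,
$$
2I_\delta(y)-2I_\delta(u)\le B(y,y)-B(u,u),\qquad B(\zeta,\zeta)\le-\|\zeta\|_E^2 . \tag{10}
$$

*(i) We have $\inf_{O_a}J\le c_a$.* Take a ground state $(u,\mu)$. For small $a$ we have $\|u\|_\infty\le\delta$, so $I_\delta(u)=c_a$ and $B(u,\cdot)=0$. Also,
$$
\|(H_0-\mu)u\|\le\|f(|u|)\|_\infty\|Wu\|=o(\sqrt a).
$$
Pairing $(H_0-\mu)u$ with $u^-$ and with $u^+$ gives $\|u^-\|^2=o(a)$ and $\|u^+\|_E^2=\mu\|u^+\|^2+o(a)$. Hence $v=\sqrt a\,u^+/\|u^+\|$ lies in $O_a$.

Every $y\in M(v)$ has the form $tu+\zeta$ with $t\in\mathbb R$ and $\zeta\in E^-$. So $B(y,y)=B(\zeta,\zeta)\le0$, and (10) gives $J(v)\le c_a$.

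From now on $u\in M(v)$ is a reduced minimizer with frequency $\mu$, and $B$ is its form. Note that $\|u\|_E\le C\sqrt a$.

*(ii) We have $0<\mu<m$, and $B(u,\cdot)$ vanishes on $\mathbb Ru\oplus E^-$.* Since $v\in M(v)$, we have $I_\delta(v)\le I_\delta(u)\le\frac12\|v\|_E^2-\frac12\|u^-\|_E^2$. Thus
$$
\|u^-\|_E^2\le2\int WF_\delta(|v|)\le Ca^{q/2}=o(a).
$$
So $u$ is a local maximum of $I_\delta$ on the sphere $\|y\|^2=a$ of the space $\mathbb Rv\oplus E^-=\mathbb Ru\oplus E^-$. Testing with $u^+$ shows that its Lagrange multiplier is $\mu$. Hence $B(u,\cdot)$ vanishes on this space.

Next, $\mu\|u^+\|^2\ge m\|u^+\|^2-Ca^{q/2}$ and $\|u^+\|^2=a-o(a)$, so $\mu>0$. Finally, $B(u,u)=0$ and $F_\delta(s)\le\frac12s^2f_\delta(s)$ give $a\mu/2\le I_\delta(u)$. By (i), $I_\delta(u)\le c_a<ma/2$, so $\mu<m$.

*(iii) The form $B(u,\cdot)$ vanishes on all of $E$.* Otherwise choose $\xi\in E$ with $B(u,\xi)=-1$. For small $\tau>0$,
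$$
v_\tau=\sqrt a\,\frac{(u+\tau\xi)^+}{\|(u+\tau\xi)^+\|}\in O_a .
$$
Every $y\in M(v_\tau)$ has the form $t(u+\tau\xi)+\zeta$ with $t\in\mathbb R$ and $\zeta\in E^-$. By (ii) and (10), for $\tau$ small independently of $y$,
$$
B(y,y)\le-2\tau t^2+C\tau^2t^2+C\tau|t|\,\|\zeta\|_E-\|\zeta\|_E^2\le-\tau t^2-\tfrac12\|\zeta\|_E^2 .
$$
Since $\sqrt a=\|y\|\le C(|t|+\|\zeta\|_E)$, the right side is at most a negative constant independent of $y$. Then (10) gives $J(v_\tau)<I_\delta(u)=\inf_{O_a}J$, a contradiction.

*(iv) Conclusion.* The potential $V=Wf_\delta(|u|)$ satisfies (3), so $H_0-V$ is self-adjoint on $H^1$. By (iii), $u$ lies in the domain of its adjoint. Thus $u\in H^1$ and $(H_0-V)u=\mu u$. Lemma 2 gives $\|u\|_\infty\le C_m\sqrt a\le\min(\delta,s_0)$ for small $a$. Hence $(u,\mu)$ solves (1), and $I(u)=I_\delta(u)\le c_a$ by (i). So it is a ground state. ∎

Lemma 4, Theorem 5 and Proposition 6 together prove [12, Theorem 1.2].

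## References

1. B. Ammann, *The smallest Dirac eigenvalue in a spin-conformal class and cmc-immersions*, Comm. Anal. Geom. 17 (2009), 429–479.
2. A. Bahrouni, Q. Guo, H. Hajaiej, Y. Yu, *Existence and multiplicity of normalized solutions for Dirac equations with non-autonomous nonlinearities*, arXiv:2308.05393.
3. B. Buffoni, L. Jeanjean, *Minimax characterization of solutions for a semi-linear elliptic equation with lack of compactness*, Ann. Inst. H. Poincaré Anal. Non Linéaire 10 (1993), 377–404.
4. P. Chen, Y. Ding, Q. Guo, *Existence and nonrelativistic limit of ground states to nonlinear Dirac equation*, arXiv:2507.11203.
5. V. Coti Zelati, M. Nolasco, *Normalized solutions for a nonlinear Dirac equation*, arXiv:2310.07512.
6. J. Dolbeault, D. Gontier, F. Pizzichillo, H. Van Den Bosch, *Keller and Lieb–Thirring estimates of the eigenvalues in the gap of Dirac operators*, Rev. Mat. Iberoam. 40 (2024), 649–692.
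7. D. Gontier, H. Van Den Bosch, *The Keller problem for the lowest positive eigenvalue of Dirac operators with Lorentz scalar potentials*, arXiv:2610.36240.
8. J. B. Keller, *Lower bounds and isoperimetric inequalities for eigenvalues of the Schrödinger equation*, J. Math. Phys. 2 (1961), 262–266.
9. M. Reed, B. Simon, *Methods of Modern Mathematical Physics*, vols. II and IV, Academic Press, 1975 and 1978.
10. H. Wallmeier, W. Kutzelnigg, *Use of the squared Dirac operator in variational relativistic calculations*, Chem. Phys. Lett. 78 (1981), 341–346.
11. H. Wang, X. Chang, *Normalized solutions for a nonlinear Dirac equation with an inhomogeneous nonlinearity*, arXiv:2606.22727.
12. H. Wang, X. Chang, *Normalized solutions and small mass asymptotics for a nonlinear Dirac equation with a singular weight and competing powers*, arXiv:2610.39310.
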